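\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D'}
\newcommand{\RE}{\mathbb R}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\kk}{\mathbf k}
\newcommand{\0}{\mathbf 0}

\title[Failure of scattering by rescaling]{Failure of scattering for the
NLSE with a point interaction: a short proof by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cacciapuoti, Finco and Noja proved that, for low powers, solutions of the
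NLS equation with a point interaction in dimension two or three cannot
approach the sum of a localized wave and a nonzero free wave. Their proof
rests on $L^r$ bounds for the wave operators. We give an elementary proof,
which consists of a change of variables and a passage to the limit in the
sense of distributions away from the interaction. It uses no spectral or
scattering theory. In dimension three it also enlarges the range of powers
from $1<p<4/3$ to the whole long range interval $1<p\leq 5/3$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the large time behavior of the solutions of
\begin{equation}\label{nls}
i\partial_t\psi=\HH_\alpha\psi+F(\psi),\qquad F(\psi)=\pm|\psi|^{p-1}\psi,
\end{equation}
where $\HH_\alpha$ is the Laplacian in $\RE^n$, $n=2,3$, with a point
interaction at the origin (see \cite{Albeverio} and Section \ref{ss:PI}).
For the Cauchy problem we refer to \cite{CFN21,FGI22}, and for standing
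waves to \cite{ABCT,FGI22,FOR26}. Without the interaction, it is classical
that no nonzero solution is asymptotically free when $1<p\leq 1+2/n$, the
long range case; see \cite{Stra,Ba} and \cite[Theorem 7.5.2]{caz}. The
underlying argument is due to Glassey \cite{Gla}: the scalar product of the
solution with a suitable linear solution is bounded, and yet its derivative
has a non integrable lower bound. Murphy and Nakanishi \cite{MN} added an
external potential and allowed a localized component in the asymptotics,
and Aoki, Inui and Mizutani \cite{AIM} treated star graphs. For Eq.
\eqref{nls} the corresponding result is due to Cacciapuoti, Finco and Noja
\cite[Theorem 1.1]{CFN23}, with $1<p<2$ if $n=2$ and $1<p<4/3$ if $n=3$.
They pair $\psi(t)$ with $e^{-it\HH_\alpha}\varphi$, so they need the
asymptotics of this function in Lebesgue spaces other than $L^2$. This
calls for the generalized Fourier transform, the $L^r$ boundedness of the
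wave operators, Mikhlin's theorem and weighted estimates for singular
integrals.

We show that all these tools can be dispensed with, and prove the following
statement.

\begin{teo}\label{t:main}
Let $n=2$ and $1<p<2$, or $n=3$ and $1<p\leq 5/3$. Let
$\psi\in L^\infty_{\rm loc}(\RE^+;L^2(\RE^n))$ be a solution of Eq.
\eqref{nls} such that
\begin{equation}\label{decomposition}
\lim_{t\to+\infty}\|\psi(t)-e^{it\Delta}\psi_+-l(t)\|_2=0,
\end{equation}
where $\psi_+\in L^2(\RE^n)$ and
$l\in L^\infty(\RE^+;L^2(\RE^n)\cap L^q(\RE^n))$ for some $1<q<2$. Then
$\psi_+=0$.
\end{teo}

\noindent Some comments are in order.

Theorem \ref{t:main} contains \cite[Theorem 1.1]{CFN23}, for every $\alpha$
and both signs of $F$. It also covers the powers $4/3\leq p\leq 5/3$ in
dimension three, which were left open there. Conservation of mass is not
required. All we use of Eq. \eqref{nls} is that it reduces to the standard
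NLS equation, in the sense of distributions, for $\x\neq\0$.

The idea is that a free wave travels along the rays $\x=2t\kk$, and only
the ray $\kk=\0$ meets the interaction. We write the equation in the
variable $\kk\neq\0$, replace $t$ by $Tt$, and let $T\to+\infty$. The
linear terms vanish in the limit, and the equation becomes
$F(\hat\psi_+)=0$.

Several ingredients come from earlier work. Up to the inversion of time,
the change of variables is the pseudo-conformal transformation, used for
scattering in \cite{TY} and for its failure in \cite[Theorem 7.5.2]{caz}.
The observation that $l$ disappears in the new variables is due to
\cite{MN} and is also used in \cite{CFN23}; Lemma \ref{l:limit} is a local
form of it. Cutting a singularity away from outgoing waves is an old device
of linear scattering theory \cite{KS}. In a similar spirit, \cite{AIM}
tests the equation against a linear solution vanishing at the vertex, which
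leaves a boundary term to be controlled by Strichartz estimates. Rescaled
test functions are used in \cite{MS} to exclude scattering for
nonlinearities without gauge invariance. The contribution of this note is
to localize the whole argument to $\kk\neq\0$ and to recast Glassey's
argument as a scaling limit, so that the group $e^{-it\HH_\alpha}$ never
has to be estimated.

Section \ref{s:Prel} explains the meaning of the equation and performs the
change of variables. Theorem \ref{t:main} is proved in Section
\ref{s:proof}.

\section{Preliminaries}\label{s:Prel}

\subsection{Notations}
The norm of $L^r(\RE^n)$ is $\|\cdot\|_r$, and
$\langle f,g\rangle=\int\bar fg$. The Fourier transform is
$\F f(\kk)=\hat f(\kk)=(2\pi)^{-n/2}\int e^{-i\kk\cdot\x}f(\x)\,d\x$. We
set $\RE^+=(0,\infty)$ and
\[
\OO:=\RE^+\times(\RE^n\setminus\{\0\}),\qquad \beta:=\frac n2(p-1),
\]
and we write $\DD(\OO)$ for the distributions on $\OO$. The conditions on
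$p$ in Theorem \ref{t:main} amount to $1<p<2$ and $\beta\leq1$. Sets of
times of measure zero are disregarded throughout.

\subsection{Point interactions}\label{ss:PI}
The operators $\HH_\alpha$, $\alpha\in\RE\cup\{+\infty\}$, are by
definition the self-adjoint extensions in $L^2(\RE^n)$ of $-\Delta$
restricted to $C_0^\infty(\RE^n\setminus\{\0\})$, see
\cite[Chs. I.1 and I.5]{Albeverio}. Thus $\HH_\alpha\chi=-\Delta\chi$ for
every $\chi\in C_0^\infty(\RE^n\setminus\{\0\})$, and Eq. \eqref{nls} paired
with such a $\chi$ reads
\begin{equation}\label{weak}
i\frac{d}{dt}\langle\chi,\psi\rangle
=\langle-\Delta\chi,\psi\rangle+\langle\chi,F(\psi)\rangle
\qquad\text{in }\DD(\RE^+).
\end{equation}
Here $F(\psi)$ is locally integrable because $p\leq2$. Finite sums of
products $\eta(t)\chi(\x)$ of test functions are dense in
$C_0^\infty(\OO)$, so \eqref{weak} says that
\begin{equation}\label{away}
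i\partial_t\psi+\Delta\psi=F(\psi)\qquad\text{in }\DD(\OO).
\end{equation}
We shall prove Theorem \ref{t:main} for every
$\psi\in L^\infty_{\rm loc}(\RE^+;L^2(\RE^n))$ satisfying \eqref{away}.

\begin{remark}
This includes all the usual notions of solution. If Eq. \eqref{nls} holds
in $L^2$, in the dual of the form domain, or in the dual $D(\HH_\alpha)^*$
of the operator domain, then \eqref{weak} is immediate. Suppose instead
that it holds in Duhamel's form, with $F(\psi)$ locally integrable in time
with values in $D(\HH_\alpha)^*$. Then
\[
\langle\chi,\psi(t)\rangle=\langle e^{it\HH_\alpha}\chi,\psi(0)\rangle
-i\int_0^t\langle e^{i(t-s)\HH_\alpha}\chi,F(\psi(s))\rangle\,ds .
\]
Since $\chi\in D(\HH_\alpha^2)$, the map $t\mapsto e^{it\HH_\alpha}\chi$ is
$C^1$ with values in $D(\HH_\alpha)$. Differentiating, and using the same
formula for $\HH_\alpha\chi=-\Delta\chi$, we get \eqref{weak} again.
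\end{remark}

\subsection{Dollard decomposition}
For $t>0$ consider the unitary operators on $L^2(\RE^n)$
\[
M_tf(\x)=e^{i|\x|^2/4t}f(\x),\qquad
D_tf(\x)=(2it)^{-n/2}f\Big(\frac{\x}{2t}\Big).
\]
Expanding the square in the kernel $(4\pi it)^{-n/2}e^{i|\x-\y|^2/4t}$ of
the free group gives Dollard's formula
\begin{equation}\label{dollard}
e^{it\Delta}=M_tD_t\F M_t .
\end{equation}
It suggests the new unknown $u(t):=D_t^*M_t^*\psi(t)$, that is,
\begin{equation}\label{defu}
\psi(t,\x)=E(t,\x)\,u\Big(t,\frac{\x}{2t}\Big),\qquad
E(t,\x):=(2it)^{-n/2}e^{i|\x|^2/4t}.
\end{equation}

\begin{prop}\label{p:change}
If $\psi$ satisfies \eqref{away}, then $u=u(t,\kk)$ satisfies
\begin{equation}\label{equ}
i\partial_tu+\frac1{4t^2}\Delta u=(2t)^{-\beta}F(u)
\qquad\text{in }\DD(\OO).
\end{equation}
\end{prop}

\begin{proof}
The map $(t,\x)\mapsto(t,\kk)=(t,\x/2t)$ is a diffeomorphism of $\OO$ onto
itself, and $E$ is smooth and never zero. Hence the chain and product rules
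apply to \eqref{defu} in the sense of distributions. Since
$(i\partial_t+\Delta)E=0$ and $\nabla E=i\kk E$, they give
\[
(i\partial_t+\Delta)\psi
=E\Big(i\partial_tu-\frac it\,\kk\cdot\nabla u
+\frac it\,\kk\cdot\nabla u+\frac1{4t^2}\Delta u\Big),
\]
where the two gradient terms cancel. Moreover
$F(\psi)=|E|^{p-1}E\,F(u)=(2t)^{-\beta}E\,F(u)$. Dividing \eqref{away} by
$E$ we obtain \eqref{equ}.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We begin by expressing assumption \eqref{decomposition} in terms of $u$.

\begin{lem}\label{l:limit}
Under the assumptions of Theorem \ref{t:main}, $u(t)\to\hat\psi_+$ in
$L^p(K)$ as $t\to+\infty$, for every compact set $K\subset\RE^n$.
\end{lem}

\begin{proof}
By \eqref{dollard},
\[
u(t)-\hat\psi_+=D_t^*M_t^*\big(\psi(t)-e^{it\Delta}\psi_+-l(t)\big)
+\F(M_t-1)\psi_++D_t^*M_t^*l(t).
\]
The first term tends to zero in $L^2$ by \eqref{decomposition}, and so does
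the second by dominated convergence. For the third, let
$r:=\max\{p,q\}<2$. Since $q\leq r<2$, the norm $\|l(t)\|_r$ is bounded by
H\"older's inequality, and therefore
\[
\|D_t^*M_t^*l(t)\|_r=(2t)^{\frac n2-\frac nr}\|l(t)\|_r\longrightarrow0 .
\]
Both $L^2(K)$ and $L^r(K)$ embed continuously in $L^p(K)$, and the claim
follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:main}}]
For $T\geq1$ set $u_T(t,\kk):=u(Tt,\kk)$. By Proposition \ref{p:change},
\begin{equation}\label{rescaled}
T^{\beta-1}\Big(i\partial_tu_T+\frac1{4Tt^2}\Delta u_T\Big)
=(2t)^{-\beta}F(u_T)\qquad\text{in }\DD(\OO).
\end{equation}
Let $T\to+\infty$. By Lemma \ref{l:limit}, $u_T(t)\to\hat\psi_+$ in
$L^p(K)$, uniformly for $t$ in compact subsets of $\RE^+$. Thus $u_T$
converges in $L^p_{\rm loc}(\OO)$ to the time independent function
$\hat\psi_+$.

Differentiation is continuous on $\DD(\OO)$, so $\partial_tu_T\to0$ and
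$\Delta u_T\to\Delta\hat\psi_+$ in $\DD(\OO)$. The bracket in
\eqref{rescaled} therefore tends to zero. Since $T^{\beta-1}\leq1$, so does
the whole left hand side.

On the right hand side, $F(u_T)\to F(\hat\psi_+)$ in $L^1_{\rm loc}(\OO)$,
by H\"older's inequality and the bound
$|F(z)-F(w)|\leq p\,(|z|+|w|)^{p-1}|z-w|$.

Hence $(2t)^{-\beta}F(\hat\psi_+)=0$ almost everywhere in $\OO$. As
$|F(z)|=|z|^p$ and $\{\0\}$ has measure zero, we conclude that
$\hat\psi_+=0$, that is, $\psi_+=0$.
\end{proof}

\begin{remark}
The restriction $p<4/3$ in \cite{CFN23} has the following origin. To be
paired with $F(\psi)\in L^{2/p}$, a test function must lie in
$L^{2/(2-p)}$. In dimension three $e^{-it\HH_\alpha}\varphi$ has in general
a $|\x|^{-1}$ singularity, which forces $2/(2-p)<3$. In the original
variables, the proof above amounts to testing against
$\eta(t/T)M_tD_t\varphi$, with $\eta\in C_0^\infty(\RE^+)$ and
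$\varphi\in C_0^\infty(\RE^n\setminus\{\0\})$. These functions are bounded
and vanish near the origin, so the restriction does not arise.
\end{remark}

\begin{remark}
The borderline case $n=p=2$ belongs neither to Theorem \ref{t:main} nor to
\cite[Theorem 1.1]{CFN23}. However, $p<2$ was used only for the third term
in Lemma \ref{l:limit}, and only compact sets $K$ not containing $\0$ are
needed. Since
\[
\|D_t^*M_t^*l(t)\|_{L^2(|\kk|>\delta)}=\|l(t)\|_{L^2(|\x|>2\delta t)},
\]
the same proof gives $\psi_+=0$ for $n=p=2$, provided that this quantity
tends to zero for every $\delta>0$. This holds for $l=0$ and for standing
waves $l(t)=e^{i\omega t}\Phi$ with $\Phi\in L^2(\RE^2)$. An additional
localization hypothesis is imposed at this power in \cite{MN} as well.
\end{remark}

\end{document}
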